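# A short proof of the iteration theorem for n-localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosłanowski proved that countable support iterations of forcings with certain winning strategies have the $n$-localization property. We give a short proof of a stronger theorem, in ZFC and without definability assumptions. The idea is to make a new real announce, in each block of its digits, the tree in which its next block lies. The proof uses no trees of conditions, and every game is played in a single iterand. It also shows that $n$-localization is preserved at limit stages of all countable support iterations of proper forcings.

## 1. Introduction

Fix $n\ge2$. A tree $T\subseteq\omega^{<\omega}$ is *$n$-ary* if each node has at most $n$ immediate successors. A forcing has *$n$-localization* [NR] if every $x\in\omega^\omega$ in the extension is a branch of an $n$-ary tree from the ground model.

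We write $q\le p$ when $q$ is stronger. Throughout, $\langle P_\alpha,\dot Q_\alpha:\alpha<\gamma\rangle$ is a countable support iteration with limit $P_\gamma$. A hypothesis on "each iterand" means that each $P_\alpha$ forces it of $\dot Q_\alpha$.

### Rosłanowski's theorem

The games of [R] are played below a condition $p$ of a forcing $Q$, by Generic (she) and Antigeneric (he). In round $i<\omega$, Generic chooses a set $L_i$ of *leaves*. Here $|L_0|\le n$, and $L_{i+1}$ arises by giving each leaf in $L_i$ between $1$ and $n$ children. For each $\eta\in L_i$ she *offers* a condition $p_\eta\le p$, and Antigeneric *replies* with $q_\eta\le p_\eta$. An offer must lie below the reply at the parent leaf. Generic wins if there is $q\le p$ below which every set $\{q_\eta:\eta\in L_i\}$ is predense.

The games differ in the order of moves within a round.

- In the $\oplus_n$ game, she makes all her offers at once.
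- In the $\odot_n$ game, offers and replies alternate leaf by leaf, in an order chosen by Antigeneric. In the $\ominus_n$ game, Generic chooses that order.
- Suppose a winning $\odot_n$ strategy is fixed below each $r\in Q$. A *front below $r$* is the set of replies in one round of a play following that strategy. The *front game* is like the $\odot_n$ game, except that Antigeneric answers each offer with a front below it. He selects his replies from these fronts only at the end of the round.

The forcing has the $\oplus_n$-, $\odot_n$- or $\ominus_n$-*property* if Generic has a winning strategy in that game below every condition.

**Theorem R.** *Suppose that each iterand has the $\odot_n$-property and that, for some choice of the $\odot_n$ strategies, Generic has a winning strategy in the front game below every condition. Then $P_\gamma$ has $n$-localization.*

This is the main theorem of [R] (Theorem 3.4, counting its introduction as §0), with one hypothesis removed. Rosłanowski also requires front-game strategies that are "$K$-nice" for every infinite $K\subseteq\omega$.

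A winning $\oplus_n$ strategy wins both the $\odot_n$ game and the front game. So Theorem R includes his Theorem 2.1(2), on iterands with the $\oplus_n$-property.

### Previous work

Newelski and Rosłanowski [NR] treated products of $n$-Sacks forcing. Geschke and Quickert [GQ] gave detailed proofs for products and iterations of Sacks forcing. The proof in [R] synchronizes games on countably many coordinates through nested subgames. Rosłanowski and Steprāns [RS] built on it to handle Silver forcing.

The main simplification I know of is Zapletal's [Z1, Z2]. He proved preservation for suitably definable proper forcings, using idealized forcing and his ergodic iteration theorem. That approach needs definability, so it does not give Theorem R for arbitrary iterands.

### What is new

Consider a simpler game below $p\in Q$, a variant of the familiar games for the Sacks property. In round $i$:

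1. Generic names $k_i<\omega$.
2. Antigeneric plays a set $D_i$ dense below $p$.
3. Generic picks $E_i\subseteq D_i$ with $|E_i|\le k_i$.

She wins if there is $q\le p$ below which every $E_i$ is predense. Say that $Q$ has *bounded fusion* if she has a winning strategy below every $p$.

**Theorem A.** *If each iterand has bounded fusion and $n$-localization, then $P_\gamma$ has $n$-localization.*

**Theorem B.** *Let $\gamma$ be a limit ordinal. Suppose that each iterand is proper and that each $P_\alpha$, $\alpha<\gamma$, has the Sacks property. Then every real in $V[G_\gamma]\setminus\bigcup_{\alpha<\gamma}V[G_\alpha]$ is a branch of a binary tree from $V$.*

Theorem A reduces Theorem R to a statement about a single forcing, proved in §5. It likewise reduces the theorem of [RS] on Silver iterations to a single Silver forcing, which has bounded fusion by the usual fusion argument. Its hypothesis differs from Zapletal's, and I do not claim that it contains his theorem.

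Theorem B shows that in a proper iteration, $n$-localization never fails first at a limit stage. Remark 3.5 of [R] gives this only under a game hypothesis.

The proof of Theorem R occupies §§2–5. It bypasses the two statements of [R] about games in $P_\gamma$ itself. For completeness, an independent appendix proves both by one short argument.

### Background

We use only textbook facts about iterations and properness [J, Chapters 16 and 31], in particular the following. Here $M\prec H(\chi)$ is countable and contains the relevant objects.

- **(P1)** If the iterands are proper, so is $P_\gamma$. More precisely, let $\alpha<\beta\le\gamma$ be in $M$. Let $q$ be $(M,P_\alpha)$-generic and force that $\dot r\in P_\beta\cap M$ and $\dot r{\restriction}\alpha\in G_\alpha$. Then some $(M,P_\beta)$-generic $q'$ with $q'{\restriction}\alpha=q$ forces $\dot r\in G_\beta$.
- **(P2)** If $G$ contains an $M$-generic condition, then $M[G]\prec H(\chi)[G]$ and $M[G]\cap V=M$. In a proper extension, every countable subset of $V$ is covered by a set that is countable in $V$.
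- **(P3)** A condition of the iteration belongs to the generic filter if each of its coordinates belongs to the generic filter on that iterand.

We use the *Sacks property* in this form: for each $f\in\omega^\omega$ of the extension there is $S\in V$ with $f(i)\in S(i)$ and $|S(i)|\le n^{i+1}$ for all $i$. It follows from $n$-localization by counting the nodes on each level of an $n$-ary tree.

## 2. Tables and programs

An *$m$-table* is a function into $\omega$ whose domain is an antichain, finite or infinite, in some $m$-ary tree. An *$m$-program* is a sequence $e=\langle e(a):a<\omega\rangle$ of $m$-tables.

A *run* of $e$ is a finite sequence $\sigma_0\subsetneq\dots\subsetneq\sigma_{k-1}$ for which the *states*
$$a_0=0,\qquad a_{i+1}=e(a_i)(\sigma_i)\quad(i<k)$$
are all defined. Thus the program reads a real until it meets the domain of its current table, and the value found there names the next table. Let $T(e)$ be the tree of initial segments of terms of runs.

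**Lemma 1.** *Let $e$ be an $m$-program.*

(a) *If two runs have comparable last terms, then one run is an initial segment of the other.*

(b) *The tree $T(e)$ is $m$-ary.*

*Proof.* At the first place where two runs differ, their terms are distinct members of one antichain, and hence are incomparable. This gives (a).

For (b), fix a node $\rho$. Each immediate successor of $\rho$ in $T(e)$ is an initial segment of the last term of a run whose other terms are initial segments of $\rho$. Take two such runs. Neither properly extends the other, since only their last terms are longer than $\rho$. Their terms at a common place are comparable unless that place is last in both. So they differ at most in their last terms. All these last terms therefore lie in the domain of a single $m$-table. ∎

Fix a partition of $\omega\setminus\{0\}$ into intervals $J_i$ with $|J_i|=n^{i+1}$. The next lemma is the usual diagonal passage from slaloms to guessing, as in [B].

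**Lemma 2.** *Let $W$ be an extension of $V$ by a proper forcing with the Sacks property.*

(a) *Let $g\in W$ be an $\omega$-sequence of $m$-tables from $V$. Then some $m$-program $e\in V$ agrees with $g$ at $0$ and at some point of every $J_i$.*

(b) *Let $\langle t_i:i<\omega\rangle\in W$ be a sequence of finite $m$-tables. Then there are an $m$-program $e\in V$ and $c\in\prod_iJ_i$ in $W$ such that*
$$e(0)=t_0\quad\text{and}\quad e(c(i))=t_{i+1}\ \text{ for all }i.$$

*Proof.* (a) By (P2), the range of $g$ lies in a set $X$ of $m$-tables that is countable in $V$. Apply the Sacks property to $i\mapsto g{\restriction}J_i$. We obtain in $V$ a sequence of lists $\langle h_a:a\in J_i\rangle$ of functions $J_i\to X$, such that the $i$-th list includes $g{\restriction}J_i$. Put $e(0)=g(0)$, and $e(a)=h_a(a)$ for $a>0$.

(b) Finite tables belong to $V$. Apply (a) with $g(0)=t_0$ and $g(a)=t_{i+1}$ for $a\in J_i$. ∎

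In (b), a real on which each $t_i$ takes the value $c(i)$ tells the ground-model program $e$ what all the tables are. Coding information into a path through a perfect tree is an old device; compare [GS].

## 3. The successor step

**Proposition 3.** *Let $W$ be an extension of $V$ by a proper forcing with the Sacks property. In $W$, let $Q$ have bounded fusion and $n$-localization, and suppose that $p\Vdash_Q\tau\in\omega^\omega\setminus W$. Then some $q\le p$ forces $\tau$ to be a branch of an $n$-ary tree from $V$.*

*Proof.* Work in $W$. Strengthen $p$ so that $p\Vdash\tau\in[R]$ for an $n$-ary tree $R\in W$. Fix a winning strategy in the bounded fusion game below $p$. A *position* is a finite sequence of complete rounds following this strategy.

For finite $F\subseteq\omega^{<\omega}$, let $N_F$ be the set of reals extending a member of $F$. A position *secures* $N_F$ if every $q\le p$ below which its sets $E_i$ are predense forces $\tau\in N_F$. The sets secured by a position are closed under finite intersections, and they stay secured in later positions.

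**Claim.** *Every position has two proper extensions securing disjoint sets.*

Let $k$ be the next number Generic names. For each $\ell$, Antigeneric can play the set of conditions deciding $\tau{\restriction}\ell$. The resulting position secures $N_{F_\ell}$ for some $F_\ell\subseteq\omega^\ell$ of size at most $k$. Take a nonprincipal ultrafilter $U$ on $\omega$, and let
$$L=\{\sigma:\text{for $U$-almost all $\ell$, some member of $F_\ell$ extends }\sigma\}.$$
This tree has at most $k$ nodes on each level. Hence it has at most $k$ branches and gains none in any extension. So $p\Vdash\tau\notin[L]$.

Antigeneric can therefore play instead the set of conditions that force $\sigma\subseteq\tau$ for some $\sigma\notin L$. This secures $N_F$ for a finite $F$ disjoint from $L$. For $U$-almost all $\ell$, the members of $F_\ell$ are longer than those of $F$ and extend none of them. For such $\ell$ we have $N_F\cap N_{F_\ell}=\emptyset$, which proves the claim.

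By repeating the claim and intersecting, choose positions $\pi_s$ and sets $C_s$, for $s\in\bigcup_i\prod_{j<i}J_j$, such that:

- $\pi_s$ secures $C_s$, and each $\pi_{s^\frown a}$ properly extends $\pi_s$;
- the sets $C_{s^\frown a}$, for $a\in J_{|s|}$, are pairwise disjoint subsets of $C_s$.

Choose $\ell_0<\ell_1<\cdots$ so that $x{\restriction}\ell_i$ determines whether $x\in C_s$ whenever $|s|=i+1$. For $\sigma\in R$ of length $\ell_i$, put $t_i(\sigma)=a$ if the reals extending $\sigma$ lie in $C_{s^\frown a}$ for some $s$ of length $i$. By disjointness, this defines a finite $n$-table $t_i$.

Take $e\in V$ and $c\in W$ from Lemma 2(b). The positions $\pi_{c\restriction i}$ form a play in $W$ that Generic wins. Let $q\le p$ witness this. Then $q$ forces $\tau\in C_{c\restriction(i+1)}$, and so $t_i(\tau{\restriction}\ell_i)=c(i)$, for every $i$. Thus $q$ forces each sequence $\tau{\restriction}\ell_0,\dots,\tau{\restriction}\ell_i$ to be a run of $e$. Hence $q\Vdash\tau\in[T(e)]$, and Lemma 1(b) finishes the proof. ∎

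## 4. The limit step

**Lemma 4.** *Let $W$ be an extension of $V$ by a proper forcing with the Sacks property. For every perfect tree $R\subseteq\omega^{<\omega}$ in $W$, some $2$-table $t\in V$ takes every value in $\omega$ on nodes of $R$.*

*Proof.* Passing to a perfect subtree, assume that $R$ is binary. In $W$, choose finite tables $t_i$ with domains in $R$ as follows. The table $t_0$ takes all values in $J_0\cup\{0\}$. Above each node in the domain of $t_i$, the table $t_{i+1}$ takes all values in $J_{i+1}\cup\{0\}$. Take $e$ and $c$ from Lemma 2(b), with $m=2$.

Call a run of $e$ *closed* if it ends at its first return to state $0$. By Lemma 1(a), distinct closed runs have incomparable last terms. So we can define a table $t$ in $V$ by putting $t(\sigma_i)=i$ for each closed run $\sigma_0,\dots,\sigma_i$. Its domain lies in the binary tree $T(e)$.

Given $i$, choose $\sigma_0\subsetneq\dots\subsetneq\sigma_i$ in $R$ with $t_j(\sigma_j)=c(j)$ for $j<i$ and $t_i(\sigma_i)=0$. This is a closed run, so $t(\sigma_i)=i$. ∎

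**Proof of Theorem B.** Let $p\in P_\gamma$ force that $\tau\in\omega^\omega$ lies in no $V[G_\beta]$ with $\beta<\gamma$.

*Free pairs.* For $\beta<\gamma$ and $r\le p$ with $r{\restriction}\beta\in G_\beta$, define in $V[G_\beta]$ the tree
$$R_\beta(r)=\{\sigma:\exists r'\le r\ (r'{\restriction}\beta\in G_\beta\text{ and }r'\Vdash_{P_\gamma}\sigma\subseteq\tau)\}.$$
It consists of the possible initial segments of $\tau$ below $r$ in the quotient $P_\gamma/G_\beta$. It is perfect, because $\tau$ is forced to be new over $V[G_\beta]$.

In $V$, call $(r,t)$ a *$\beta$-free pair* if $r\le p$, $t$ is a $2$-table, and
$$r{\restriction}\beta\Vdash\text{“$t$ takes every value in $\omega$ on $R_\beta(r)$”}.$$
Given $r\le p$, Lemma 4 lets us strengthen $r{\restriction}\beta$ to decide such a table $t$. This does not change $R_\beta(r)$ when the stronger restriction is in $G_\beta$. Hence:

$(*)$ The first coordinates of $\beta$-free pairs are dense below $p$.

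Like any dense set from $V$, they remain dense below $p$ in every quotient $P_\gamma/G_\alpha$.

*The program.* Take a countable $M\prec H(\chi)$ containing all the objects above. Choose $0=\alpha_0<\alpha_1<\cdots$ in $M\cap\gamma$ and cofinal in it. Choose a $0$-free pair $(p_0,t)\in M$. List the $2$-programs in $M$ as $e_0,e_1,\dots$, and define a $2$-program $e\in V$ by
$$e(0)=t,\qquad e{\restriction}J_j=e_j{\restriction}J_j\quad(j<\omega).$$
All values of $e$ lie in $M$. Moreover:

$(**)$ Suppose $G_{\alpha_k}$ contains an $M$-generic condition, and $g\in M[G_{\alpha_k}]$ is an $\omega$-sequence of $2$-tables from $V$. Then $e(a)=g(a)$ for some $a$.

Indeed, by Lemma 2(a) and (P2), some $e_j$ agrees with $g$ somewhere in every $J_i$. In particular it does so in $J_j$, where it equals $e$.

*The recursion.* We construct $(M,P_{\alpha_k})$-generic conditions $q_k$ with $q_{k+1}{\restriction}\alpha_k=q_k$. We also construct $P_{\alpha_k}$-names $p_k$, $a_k$ and $\sigma_{k-1}$ such that $q_k$ forces:

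1. $p_k\in P_\gamma\cap M$, $\ p_k{\restriction}\alpha_k\in G_{\alpha_k}$, and $p_k\le p_{k-1}$;
2. $\sigma_0,\dots,\sigma_{k-1}$ is a run of $e$ ending in state $a_k$, and $p_k\Vdash_{P_\gamma}\sigma_{k-1}\subseteq\tau$;
3. $(p_k,e(a_k))$ is $\alpha_k$-free.

For $k=0$ we omit the clauses about $p_{-1}$ and $\sigma_{-1}$. We use $p_0$, the trivial condition $q_0$, and the empty run with $a_0=0$.

Given stage $k$, work in $V[G_{\alpha_k}]$ with $q_k\in G_{\alpha_k}$. By clauses 1 and 3, for each $a<\omega$ there are a node $\rho_a$ and a condition $r_a\le p_k$ with
$$e(a_k)(\rho_a)=a,\qquad r_a{\restriction}\alpha_k\in G_{\alpha_k},\qquad r_a\Vdash_{P_\gamma}\rho_a\subseteq\tau.$$
By $(*)$, we may also require that $(r_a,g(a))$ is $\alpha_{k+1}$-free for some table $g(a)$. These requirements mention only $G_{\alpha_k}$ and elements of $M$. So by (P2) we can choose $\langle\rho_a,r_a,g(a):a<\omega\rangle$ in $M[G_{\alpha_k}]$, and then each $r_a$ is in $M$.

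Use $(**)$ to pick $a$ with $e(a)=g(a)$, and put
$$a_{k+1}=a,\qquad \sigma_k=\rho_a,\qquad p_{k+1}=r_a.$$
If $k>0$, the nodes $\rho_0,\rho_1,\dots$ are pairwise incomparable and each is comparable with $\sigma_{k-1}$. So they all properly extend $\sigma_{k-1}$, and $\sigma_0,\dots,\sigma_k$ is a run.

Back in $V$, take names for these choices, and apply (P1) to $q_k$ and $p_{k+1}{\restriction}\alpha_{k+1}$. This gives $q_{k+1}$, and clauses 1–3 hold at stage $k+1$.

*Conclusion.* Let $q=\bigcup_kq_k$, extended trivially to a condition of $P_\gamma$. Suppose $q\in G_\gamma$. By clause 1, $p_k{\restriction}\alpha_j\in G_{\alpha_j}$ for all $j\ge k$. The support of $p_k$ is contained in $M$, so $p_k\in G_\gamma$ by (P3). Hence $p\in G_\gamma$ and, by clause 2,
$$\tau=\bigcup_k\sigma_k\in[T(e)].$$
So $p$ and $q$ have a common extension, and it forces $\tau$ to be a branch of the binary tree $T(e)\in V$. ∎

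## 5. Proofs of Theorems A and R

**Proof of Theorem A.** Bounded fusion implies properness. Indeed, let Antigeneric play all the dense sets of a countable model $M$ containing the strategy. Generic's answers are finite subsets of $M$, so a condition witnessing her win is $M$-generic. By (P1), every $P_\alpha$ is proper.

Now induct on $\gamma$, the case $\gamma=0$ being trivial. Each $P_\alpha$ with $\alpha<\gamma$ has $n$-localization, and hence the Sacks property. Reals that lie in some such $V[G_\alpha]$ are covered by the induction hypothesis. All other reals are covered by Proposition 3 if $\gamma$ is a successor, and by Theorem B if $\gamma$ is a limit. ∎

**Proof of Theorem R.** By Theorem A, it suffices to show that a single forcing $Q$ satisfying the hypothesis has bounded fusion and $n$-localization.

For bounded fusion, Generic names $k_i=n^{i+1}$. She then simulates round $i$ of the $\odot_n$ game, taking all replies from $D_i$, and lets $E_i$ be the set of these replies.

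For localization, we use the one-step case of Rosłanowski's idea of separating values by fronts. Let $p\Vdash\tau\in\omega^\omega$. We may assume that $p$ forces $\tau$ to be new.

*For every $r\le p$ and $k<\omega$, and all large enough $\ell$, there is a front below $r$ whose members all decide $\tau{\restriction}\ell$ and give at least $k$ different values.*

To see this, play against the fixed $\odot_n$ strategy below $r$, with the replies in round $\ell$ deciding $\tau{\restriction}\ell$. Let $r'$ witness Generic's win. Since $\tau$ is new, for all large $\ell$ at least $k$ values of $\tau{\restriction}\ell$ are possible below $r'$. By predensity, the front from round $\ell$ gives all of them.

Now play the front game below $p$ against a winning strategy. In round $i$, answer the offer at each leaf $\eta$ with a front giving at least $|L_i|$ values of $\tau{\restriction}\ell_\eta$. Take $\ell_\eta$ larger than all lengths used in earlier rounds.

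At the end of the round, select replies $q_\eta$ whose values $\sigma_\eta$ are pairwise incomparable. To do so, treat the leaves in order of nonincreasing $\ell_\eta$. Each earlier selection then excludes at most one value, so some value remains.

If $\eta$ is a child of $\nu$, then $\sigma_\nu\subsetneq\sigma_\eta$. Number all leaves by the positive integers. Let $e(0)$ be the table $\sigma_\eta\mapsto\eta$ for $\eta\in L_0$. Let $e(\nu)$ be the table $\sigma_\eta\mapsto\eta$ for the children $\eta$ of $\nu$. Each table has at most $n$ entries, so $T(e)$ is $n$-ary, and it contains every $\sigma_\eta$.

A condition witnessing Generic's win forces that, for each $i$, the real $\tau$ extends some $\sigma_\eta$ with $\eta\in L_i$. It therefore forces $\tau\in[T(e)]$. ∎

## Appendix. The games in the iteration

Rosłanowski also proves that $\oplus_n$ iterands give $P_\gamma$ the $\odot_n$-property [R, 2.1(1)], and that nice $\odot_n$ iterands give it the $\ominus_n$-property [R, 3.1]. Neither statement was used above. Here is a common strengthening.

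For infinite $K\subseteq\omega$, call a strategy *$K$-paced* if it gives each leaf $n$ children in the rounds belonging to $K$, and one child in the other rounds. We count $L_0$ as the children of a root. The $K$-nice strategies of [R] are $K$-paced by definition.

**Theorem C.** *Suppose that in each iterand, for every infinite $K$, Generic has a $K$-paced winning $\ominus_n$ strategy below every condition. Then $P_\gamma$ has the $\odot_n$-property, and hence the $\ominus_n$-property.*

The nice $\odot_n$-property directly implies the hypothesis. So does the $\oplus_n$-property. Generic starts her $\oplus_n$ strategy in round $\min K$, below the current condition. She consults it only in rounds of $K$, reporting the latest replies. In all other rounds, and at any surplus leaves, she offers the parent's reply again (or $p$, at the start).

*Proof.* Fix $p\in P_\gamma$. Fix $h:\omega\to\omega$ that takes every value infinitely often and satisfies $h(i)\le i$. In the main game, Generic lets $L_i$ be the set of all functions $i+1\to n$. So round $i$ has $n^{i+1}$ *exchanges*, each consisting of an offer and a reply.

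*Side games.* She starts side game $j$ at main round $j$. From then on it advances one whole round for each exchange of the main game. It splits exactly at the first exchange of each main round $i$ with $h(i)=j$. This schedule fixes its set $K_j$ of splitting rounds in advance. Throughout main round $i\ge j$, its leaves can be identified with the restrictions $\eta^j=\eta{\restriction}h^{-1}\{j\}$, for $\eta\in L_i$.

Side game $j$ is played with $P_{\xi_j}$-names in $\dot Q_{\xi_j}$, following a name for a $K_j$-paced winning strategy. The distinct coordinates $\xi_j$ are chosen by the usual bookkeeping, so as to cover the supports of $p$ and of all replies. If no coordinate is waiting, game $j$ is omitted. At each unassigned coordinate $\xi$ she keeps a name $r(\xi)$, initially $p(\xi)$. The side game at $\xi$ starts below the current $r(\xi)$.

*The exchange at $\eta$.* In each running side game $j$, she begins a round and copies offers as replies until the strategy makes its offer $u(\xi_j)$ at $\eta^j$. At unassigned coordinates she puts $u(\xi)=r(\xi)$. She offers $u$ in the main game and receives a reply $v\le u$.

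Let $v_\eta(\xi)$ name $v(\xi)$ if $v(\xi)\le u(\xi)$, and $u(\xi)$ otherwise. Then $v_\eta$ is equivalent to $v$. She enters $v_\eta(\xi_j)$ as the reply at $\eta^j$ and finishes that side round by copying. At unassigned coordinates she resets $r(\xi)=v_\eta(\xi)$.

Her offers are legal, since coordinate by coordinate they lie below $p$ and below $v_\nu$ for the parent $\nu$.

*She wins.* Let $q(\xi_j)$ name a witness to the win in side game $j$, and let $q$ be trivial elsewhere. Then $q\le p$. Suppose $q\in G_\gamma$, and fix $i$.

For each side game $j\le i$, consider its last round during main round $i$. Some leaf of that round has its reply in the generic filter at $\xi_j$. The sets $h^{-1}\{j\}$ are disjoint, so a single $\eta\in L_i$ has all these leaves as its restrictions $\eta^j$. Replies at a given leaf only grow stronger during main round $i$. So $v_\eta(\xi_j)$ is in the generic filter at $\xi_j$.

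At every other coordinate, $q(\xi)\le v_\eta(\xi)$. By (P3), $v_\eta\in G_\gamma$. Thus the replies of round $i$ are predense below $q$. ∎
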